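\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{epigraph}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
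\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Subanalytic equations at Nash points]{Subanalytic equations at the Nash points of subanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Paw\l ucki's theorems on the regular points of analytic maps and on the semianalytic and Nash points of subanalytic sets:\\
I) The relations of an analytic map at its regular points have generators that depend subanalytically on the point, up to the non-regular locus.\\
II) On the whole set of its semianalytic points, a finitely subanalytic set is described by finitely many functions that are both analytic and finitely subanalytic. The analogue holds at Nash points.\\
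III) In a finitely subanalytic family, the locus where the fibres are Nash, or semianalytic, is finitely subanalytic if and only if a multiplicity is bounded on it.\\
The main tool is a rank theorem for convergent Eisenstein series.
\end{abstract}

\maketitle

\setlength{\epigraphwidth}{8.5truecm}
\epigraph{L'alg\`ebre n'est qu'une g\'eom\'etrie \'ecrite, la g\'eom\'etrie n'est qu'une alg\`ebre figur\'ee.}{Sophie Germain, \emph{Pens\'ees diverses}.}

\section{Introduction}

Paw\l ucki proved that the non-regular locus of an analytic map is analytic \cite{Pa92}, and that the points where a subanalytic set is not semianalytic, or not Nash, form a subanalytic set of codimension at least two \cite{Pa90}. Belotto da Silva, Curmi and Rond gave short proofs of both theorems \cite{BCR24}. These results say \emph{where} analytic equations exist. We show that the equations themselves are subanalytic, in three settings:

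\smallskip\noindent
I) at the regular points of an analytic map (Theorem \ref{thm:maps});

\smallskip\noindent
II) at the semianalytic and Nash points of a subanalytic set (Theorem \ref{thm:sets}, our main result);

\smallskip\noindent
III) in families, where Paw\l ucki's statement is false in general and we determine exactly when it holds (Theorem \ref{thm:families}).

\bigskip

Let $\K=\R$ or $\C$. We write \emph{definable} for finitely subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$. Every bounded subanalytic subset of $\R^n$ is definable. \emph{Cells} are always definable and analytic. A \emph{definable family of germs} over a cell $S$ is a definable real analytic function $h(t,x)$, on an open neighborhood of $S\times\{0\}$ in $S\times\K^n$, which is $\K$-analytic in $x$. For a Noetherian local ring $(B,\mm)$ we put
\[
e_d(B)=\lim_{k\to\infty}\frac{d!}{k^d}\operatorname{length}(B/\mm^{k+1})\in\N\cup\{\infty\},
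\]
and $e_d(0)=0$. This is the multiplicity of $B$ if $\dim B=d$, and it is infinite exactly when $\dim B>d$.

Let $\Phi:M\to N$ be a $\K$-analytic map between connected manifolds, of generic rank $r$. For $a\in M$ we set
\[
e_a(\Phi)=e_r\big(\OO_{\Phi(a)}/\Ker\Phi_a^*\big).
\]
By Gabrielov's rank theorem \cite{Ga73}, this number is finite if and only if $\Phi$ is regular at $a$, that is, if its formal rank at $a$ equals $r$.

\begin{theorem}\label{thm:maps}
Let $\Phi:M\to N$ be as above.
\begin{itemize}
\item[i)] For $2\leq k\leq\infty$, the set $\{a: e_a(\Phi)\geq k\}$ is a proper analytic subset of $M$.
\item[ii)] The function $e_a(\Phi)$ takes finitely many values on each compact set.
\item[iii)] Suppose that $M$ is open in $\K^m$ and $N=\K^n$. The regular points of $\Phi$ in a compact subanalytic set form a finite union of cells $S$, each carrying definable families of germs $h_1,\dots,h_s$ such that the $h_i(a,x-\Phi(a))$ generate $\Ker\Phi_a^*$ for all $a\in S$.
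\end{itemize}
\end{theorem}

Paw\l ucki's theorem on maps is the case $k=\infty$ of i). We prove Theorem \ref{thm:maps} in \S\ref{sec:maps}.

\medskip

Now let $X\subset\R^n$ be subanalytic. We denote by $I_a(X)$ the ideal of analytic germs at $a$ that vanish on $X$, and by $X^{(k)}$ the set of points where $X$ is an analytic manifold of dimension $k$. A set of pure dimension $d$ is \emph{Nash} at $a\in\R^n$ if its germ lies in a semianalytic germ of dimension at most $d$. A general $X$ is Nash at $a$ if all the $X^{(k)}$ are. Let $\NN(X)$ and $\SA(X)$ be the open subsets of $\R^n$ where $X$ is Nash and semianalytic, respectively. We say that functions $h_1,\dots,h_s$ \emph{describe} a set, or a germ, if it is a finite Boolean combination of the sets $\{h_i>0\}$ and $\{h_i=0\}$.

\begin{theorem}\label{thm:sets}
Let $X\subset\R^n$ be definable.
\begin{itemize}
\item[i)] $\SA(X)$ is a finite union of definable open sets $U$ such that $X\cap U$ is described by finitely many definable analytic functions on $U$. The complement of $\SA(X)$ is empty or has dimension at most $\dim X-2$.
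\item[ii)] Let $X$ have pure dimension $d$. Then $\NN(X)$ is a finite union of cells $\Gamma$ with the following property. On a definable open set $U\supset\Gamma$ there are definable analytic functions $h_1,\dots,h_s$ whose common zero set contains $X\cap U$ and has dimension at most $d$, and which generate $I_a(X)$ for every $a\in\Gamma$.
\end{itemize}
\end{theorem}

Applied in charts, this contains Paw\l ucki's theorem on sets, which consists of the subanalyticity of the two loci and the dimension bound. The new content is that finitely many equations suffice, and remain subanalytic, all the way to the boundary of $\SA(X)$ or $\NN(X)$. For instance, the radius on which $X$ has a semianalytic description decays at most like a power of the distance to that boundary (Corollary \ref{cor:radius}). One open set does not suffice in i), and the loci themselves obey no further restriction (Example \ref{ex:sharp}). Moreover, the generators in ii) need not exist outside $\NN(X)$, by an example of Paw\l ucki \cite{Pa89}.

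\medskip

In \S\ref{ssec:mult} we attach to a germ two multiplicities $e(X,a)$ and $\mu(X,a)$, which are finite exactly on $\NN(X)$ and on $\SA(X)$, respectively. For $X\subset\R^\ell\times\R^n$ with fibres $X_t$, put
\[
\NN_\fib(X)=\{(t,a):a\in\NN(X_t)\},\qquad \SA_\fib(X)=\{(t,a):a\in\SA(X_t)\}.
\]
These sets can fail to be subanalytic, even for compact subanalytic $X$ (Example \ref{ex:sharp}). Unbounded multiplicity is the only obstruction.

\begin{theorem}\label{thm:families}
Let $X\subset\R^\ell\times\R^n$ be definable.
\begin{itemize}
\item[i)] For every $k\in\N$, the sets $\{(t,a):e(X_t,a)=k\}$ and $\{(t,a):\mu(X_t,a)=k\}$ are definable.
\item[ii)] The function $e$ is bounded on every definable subset of $\NN_\fib(X)$, and $\mu$ is bounded on every definable subset of $\SA_\fib(X)$. Hence $\NN_\fib(X)$ (resp.\ $\SA_\fib(X)$) is definable if and only if $e$ (resp.\ $\mu$) is bounded on it.
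\item[iii)] Every definable subset of $\SA_\fib(X)$ is a finite union of cells over which the germs $(X_t-a,0)$ are described, by a single formula, by definable families of germs. If the fibres have pure dimension $d$, every definable subset of $\NN_\fib(X)$ is a finite union of cells over which the ideals $I_0(X_t-a)$ are generated by finitely many definable families of germs.
\end{itemize}
\end{theorem}

Theorems \ref{thm:sets} and \ref{thm:families} are proved in \S\ref{sec:sets}. They imply that semianalyticity can be tested on very general slices (Corollary \ref{cor:slices}).

\medskip

The closest earlier work is \cite{BCR24}, and we take from it the plan of combining uniformization, Chevalley's lemma and a rank theorem over a field of functions of the parameters. The rank theorem used there \cite{BCR22} yields \emph{formal} relations whose coefficients have poles on a fixed hypersurface. This comes close to parts i) and ii) of Theorem \ref{thm:maps}. It bounds neither the orders of the poles nor the size of the coefficients, so it does not give definable functions. Generators of ideals along strata go back to Merrien \cite{Me80}, and were obtained by Bierstone and Milman \cite{BM87} for maps that are everywhere regular and sets that are everywhere Nash. Peterzil and Starchenko \cite{PS09} found definable equations for definable complex analytic sets. In our situation the difficulty is to show that the analytic closures of the germs of $X$, which can be much larger than $X$, form a definable family at all.

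We do this with a rank theorem for \emph{convergent} Eisenstein series (Theorem \ref{thm:rank}). The idea of propagating convergence along an exceptional divisor comes from the proofs of Gabrielov's theorem in \cite{Ga73,To90,BCR21}. We carry it out on a resolution of the formal image. The proofs use neither Paw\l ucki's theorems nor the earlier rank theorems.

\section{Preliminaries on definable sets and multiplicities}

\subsection{Definable sets}
We use freely analytic cell decomposition, definable choice, dimension theory and Hardt's triviality theorem \cite{Dr98,DM96}. After a permutation of coordinates, a cell of dimension $k$ is the graph of a definable analytic map on an open cell of $\R^k$. It is definably and analytically isomorphic to $(0,1)^k$. A set $X$ has \emph{pure dimension} $d$ if $X^{(d)}$ is dense in it; we allow $X=\emptyset$. We need four further classical facts.
\begin{itemize}
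\item[(F1)] If $X\subset\R^\ell\times\R^n$ is definable, so is $\{(t,x):x\in X_t^{(k)}\}$. This is Tamm's theorem with parameters \cite{DM94}.
\item[(F2)] If $X$ is semianalytic, so are $\overline X$ and $X^{(k)}$. A semianalytic germ lies in an analytic germ of the same dimension. A subanalytic set of dimension at most $1$ is semianalytic. See \cite[\S\S2, 6, 7]{BM88}.
\item[(F3)] A compact subanalytic set of pure dimension $m$ is the image of a compact analytic $m$-manifold by an analytic map that has generic rank $m$ on each component. This is Hironaka's uniformization theorem; see \cite[Theorem 0.1]{BM88} and \cite[\S2]{BCR24}.
\item[(F4)] In characteristic zero, if $\phi$ is a formal or convergent map germ whose Jacobian matrix has generic rank $d$, then the local ring of the target modulo $\Ker\phi^*$ has dimension at least $d$. This is the elementary inequality between the ranks \cite{Ga73}.
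\end{itemize}

\subsection{Multiplicities}\label{ssec:mult}
For $X$ of pure dimension $d$, set $e(X,a)=e_d(\OO_a/I_a(X))$. In general, set $e(X,a)=\sum_k e(X^{(k)},a)$. The dimension of a real analytic germ $Z$ is the Krull dimension of $\OO_a/I_a(Z)$. So by (F2), $e(X,a)<\infty$ if and only if $a\in\NN(X)$.

If $\dim X\leq d$, the sets $X'=X\setminus X^{(d)}$ and $X''=\overline{X^{(d)}}\setminus X^{(d)}$ have dimension less than $d$. We define $\mu_{-1}=0$,
\[
\mu_d(X,a)=e(X^{(d)},a)+\mu_{d-1}(X',a)+\mu_{d-1}(X'',a),
\]
and $\mu=\mu_n$. This decomposition is the one used in \cite{BM87,BCR24}. By (F2), $\mu(X,a)$ is finite on $\SA(X)$. The converse is the case of a constant family in Proposition \ref{prop:SA}.

\begin{example}\label{ex:sharp}
i) The arc $X=\{(x,\sin x):0\leq x\leq1\}$ has $\SA(X)=\R^2$, but it is not described by definable analytic functions on $\R^2$. Otherwise a nonzero such function would vanish on a subarc, hence on the whole sine curve. By o-minimality it would vanish on every line $y=c$ with $|c|<1$.

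ii) Let $X_t=\{(u,uv,uv^t):0\leq u\leq1,\ 1\leq v\leq2\}$ for $t\in[0,1]$. For rational $t$ this set is semialgebraic. If an analytic germ at $0$ vanishes on $X_t$, so do its homogeneous parts; thus $I_0(X_t)=0$ for irrational $t$. So $\NN_\fib(X)$ and $\SA_\fib(X)$ meet $[0,1]\times\{0\}$ exactly in its rational points.

iii) Let $d<n$, and let $Z\subset\R^n$ be a nonempty closed definable set with $\dim Z\leq d-2$. Then $\NN(X)=\SA(X)=\R^n\setminus Z$ for some closed definable $X$ of pure dimension $d$. To see this, partition $Z$ into cells. Write a cell $\Gamma$ as the graph of $g$ over an open cell $S\subset\R^k$, and choose a definable analytic $\rho>0$ on $S$ that tends to $0$ outside compact sets. The cone
\[
\Theta=\{u\cdot(1,v,\exp v_1,0,\dots,0):u\in[0,1],\ v\in[0,1]^{d-k-1}\}\subset\R^{n-k}
\]
is semianalytic off $0$. As in ii), an analytic germ at $0$ that vanishes on $\Theta$ vanishes on its linear span. So the closure of $\{(t,g(t)+\rho(t)\theta):t\in S,\ \theta\in\Theta\}$ is semianalytic off $\overline\Gamma$ and is Nash at no point of $\Gamma$. Take for $X$ the union of these closures.
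\end{example}

\subsection{Generic points}
A \emph{generic point} of $\R^\ell$ is an ultrafilter $\pp$ of the Boolean algebra of definable subsets of $\R^\ell$. A property holds for \emph{almost all} $t$ if it holds on a member of $\pp$. We let $\dim\pp$ be the least dimension of a member of $\pp$.

\begin{lemma}\label{lem:compact}
Let $T$ be definable, and let $\mathcal C$ be a collection of definable sets that has a member in every generic point containing $T$. Then finitely many members of $\mathcal C$ cover $T$.
\end{lemma}
\begin{proof}
Otherwise $T$ and the complements of the members of $\mathcal C$ have the finite intersection property, so they lie in an ultrafilter.
\end{proof}

A function $\nu(t)\in\N\cup\{\infty\}$, defined for almost all $t$, is \emph{generically infinite} if there is a cell $S\in\pp$ of dimension $\dim\pp$ such that each set $\{t\in S:\nu(t)\leq k\}$, $k\in\N$, lies in a definable set of smaller dimension. In that case, for each $k$ we have $\nu(t)>k$ for almost all $t$. By Baire's theorem $\nu=\infty$ on a dense subset of $S$, hence at some point of every member of $\pp$.

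\section{Convergent Eisenstein series and families of morphisms}

\subsection{Convergent Eisenstein series}
Fix a generic point $\pp$. Let $\KK$ be the ring of definable functions $\R^\ell\to\C$ modulo equality for almost all $t$. It is a field, and it is algebraically closed by definable choice. The classes of bounded functions form a valuation ring $V$ of $\KK$. We call $\eps\in\KK$ \emph{infinitesimal} if, for each $\delta>0$, $|\eps(t)|<\delta$ for almost all $t$. Since closed discs are compact, each element of $V$ is a complex number plus an infinitesimal.

A tuple $\eps$ of infinitesimals defines a ring homomorphism $\C\{\tau\}\to V$, $F\mapsto F(\eps)$. For $F=\sum F_\alpha(\tau)x^\alpha\in\C\{\tau,x\}$ we write $F(\eps,x)=\sum F_\alpha(\eps)x^\alpha$. Series of this form are familiar in the theory of fields with analytic structure \cite{CL11}.

\begin{definition}
Let $V\{x\}\subset\KK\lb x\rb$ be the set of all series $F(\eps,x)$, with $\eps$ of any finite length. A series $G\in\KK\lb x\rb$ is a \emph{convergent Eisenstein series}, or \emph{E-series}, if $c\,G(fx)\in V\{x\}$ for some $c,f\in\KK\setminus\{0\}$. It is \emph{real} if its coefficients are real valued. A \emph{formal map} is a tuple of series without constant terms. It is an \emph{E-map} if its components are E-series.
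\end{definition}

\begin{lemma}\label{lem:ring}\hfill
\begin{enumerate}
\item E-series form a $\KK$-algebra containing the polynomials. They are stable under partial derivatives, complex conjugation, deletion of any set of monomials, and composition with E-maps.
\item Let $G\in\KK\lb x\rb$. If one of $x_1G$, $G(x_1^k,x_2,\dots,x_n)$ with $k\geq1$, and $G(x_1,x_1x_2,x_3,\dots,x_n)$ is an E-series, so is $G$.
\item E-series satisfy the Weierstrass preparation theorem. Hence the inverse of an E-series with nonzero constant term is an E-series, and the implicit and inverse function theorems hold for E-series.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $V\{x\}$ is a ring containing $V[x]$. It is stable under the four operations, which can be performed on representatives $F$; for composition, first delete the terms $F_0(\tau)$ of the inner series. So if the pair $(c,f)$ works for $G$, so does $(bc,b'f)$ for all nonzero $b,b'\in V$. As $V$ is a valuation ring, finitely many E-series have a common pair. This proves everything except stability under composition.

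Let $(c,f)$ work for an E-map $H$, and $(c',f')$ for $G$. Write $cH(fu)=\sum u_iH_i(u)$ with $H_i\in V\{u\}^n$. Choose $b\in V\setminus\{0\}$ with $b/(cf')\in V$. Then
\[
\frac1{f'}H(bfu)=\frac b{cf'}\sum u_iH_i(bu)\in V\{u\}^n,
\]
so $c'G(H(bfu))\in V\{u\}$.

(2) After rescaling $G$ and each of its variables, we may suppose that the given series is $F(\eps,x)$. Delete from $F$ the monomials in $x$ that cannot occur in a series of the given form. Then $F$ is obtained from a formal series $F_1(\tau,x)$ by the same operation. This operation increases total degrees at most linearly, so $F_1$ converges. Finally $G=F_1(\eps,x)$.

(3) We may suppose that $G\in V\{x\}$ and $G(0,x_n)=\gamma x_n^k+\cdots$ with $\gamma\neq0$. Then
\[
\gamma^{-k-1}G(\gamma^{k+1}x_1,\dots,\gamma^{k+1}x_{n-1},\gamma x_n)=x_n^k+x_n^{k+1}G_n+\sum_{i<n}x_iG_i
\]
with $G_i\in V\{x\}$. The right side is $F(\eps,x)$ for some $F$ that is regular of order $k$ in $x_n$. Apply the usual preparation theorem to $F$, evaluate at $\eps$, and undo the rescaling. The unit and its inverse are both E-series. The consequences follow from the cases $k=0$ and $k=1$, by induction on the number of equations.
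\end{proof}

For a related preparation theorem for definable holomorphic functions, see \cite{Ka16}. The following rank theorem is our main tool. Its proof is postponed to \S\ref{sec:rank}.

\begin{theorem}\label{thm:rank}
Let $\phi$ be an E-map of generic rank $d\geq1$, and let $\ia\subset\KK\lb x\rb$ be the kernel of $G\mapsto G\circ\phi$. Suppose that $B=\KK\lb x\rb/\ia$ is a finite extension of $\KK\lb x'\rb$, where $x'=(x_1,\dots,x_d)$. Then the trace $\Tr(g)\in\KK\lb x'\rb$ of every polynomial $g\in\KK[x]$ is an E-series.
\end{theorem}

\subsection{Specialization}
Consider finitely many E-series $G=c^{-1}F(\eps,x/f)$, with each $F$ holomorphic near a closed polydisc of radius $\delta$. Every member of $\pp$ contains a cell $S\in\pp$ of dimension $\dim\pp$ on which all the functions $c,f,\eps$ are analytic, with $cf\neq0$ and $|\eps|<\delta$. We call such a cell \emph{adapted}. The germs
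\[
G_t(x)=c(t)^{-1}F(\eps(t),x/f(t))\in\C\{x\},\qquad t\in S,
\]
form a definable family of germs over $S$.

A definable analytic function on $S$ that is zero in $\KK$ vanishes on a subset of full dimension, hence on all of $S$. Apply this coefficient by coefficient. It shows that any identity among our series, involving sums, products, derivatives and composition, holds for their specializations at every $t\in S$.

\begin{lemma}\label{lem:flat}
Let $T$ be a matrix of E-series in $x$.
\begin{enumerate}
\item The function $k\mapsto\dim_\C\big(\operatorname{Coker}T_t/(x)^k\operatorname{Coker}T_t\big)$ is the same for almost all $t$.
\item There is a matrix $T'$ of E-series such that the columns of $T'_t$ generate the $\C\{x\}$-module $\Ker T_t$ for almost all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
After rescaling, $T=F(\eps,x)$ with $F$ holomorphic near $D\times\{0\}$, where $D$ is a closed polydisc centered at $0$. The rings $\OO(D)$ and $\OO(D\times\{0\})$ of holomorphic germs along these compact sets are Noetherian \cite{Fr67}. Let $A$ and $A'$ be their quotients by the ideals generated by the kernel of evaluation at $\eps$, $\OO(D)\to\KK$. Then $A$ is a domain, and $A'/(x)^k=A[x]/(x)^k$. Choose an exact sequence
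\begin{equation}\label{eq:exact}
(A')^{a}\xrightarrow{\ F'\ }(A')^{b}\xrightarrow{\ F\ }(A')^{c}\longrightarrow Q\longrightarrow0.
\end{equation}
The graded module $\bigoplus_k(x)^kQ/(x)^{k+1}Q$ is finite over $A[x]$. By generic freeness, there is $g\in A\setminus\{0\}$ such that all the modules $Q/(x)^kQ$ become locally free over $A_g$. For almost all $t$, evaluation at $\eps(t)$ kills the finitely many equations of $A$ and does not kill $g$. It then defines a maximal ideal $\nn$ of $A$ with $g\notin\nn$ and $A'/\nn A'=\C\{x\}$. This proves (1).

Localize $A$ at $\nn$, and localize $A'$ and $Q$ at $\nn A'+(x)$. For an ideal $\ib$ of $A$, the kernel of $\ib\otimes_AQ\to Q$ lies in $(x)^k(\ib\otimes_AQ)$ for all $k$, because $Q/(x)^kQ$ is flat. It is zero by Krull's intersection theorem. So $Q$ is flat over $A$, and likewise $A'$. Therefore \eqref{eq:exact} stays exact modulo $\nn$, and $T'=F'(\eps,x)$ satisfies (2).
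\end{proof}

\subsection{Families of morphisms}
Let $\phi_1,\dots,\phi_J$ be E-maps in variables $u$, each with $n$ components and generic rank $d$. Put
\[
\ia=\{G\in\KK\lb x\rb:G\circ\phi_j=0\ \ \forall j\},\qquad
\ia_t=\{g\in\C\{x\}:g\circ\phi_{j,t}=0\ \ \forall j\}.
\]
Let $B$ and $B_t$ be the quotient rings, and set $e=e_d(B)$ and $e(t)=e_d(B_t)$.

\begin{theorem}\label{thm:dichotomy}\hfill
\begin{enumerate}
\item If $e=\infty$, then $e(t)$ is generically infinite.
\item If $e<\infty$, there are E-series $G_1,\dots,G_s$ such that $\ia_t=(G_{1,t},\dots,G_{s,t})$ and $e(t)=e$ for almost all $t$.
\end{enumerate}
\end{theorem}

For $\ell=0$ we have $\KK=\C$, and (2) gives Gabrielov's theorem.

\begin{proof}
We first compare Hilbert--Samuel functions, by linear algebra as in \cite{BM87}. Let $S$ be a cell adapted to the $\phi_j$. Put $H(k)=\dim_\KK B/(x)^{k+1}B$, and define $H_t(k)$ similarly. For $l\geq k$ let
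\[
\ia^{(l)}=\{G:G\circ\phi_j\in(u)^{l+1}\ \ \forall j\},\qquad
H(k,l)=\dim_\KK\KK\lb x\rb/\big(\ia^{(l)}+(x)^{k+1}\big).
\]
Let $L_l$ be the linear map sending a polynomial $G$ of degree at most $l$ to the $l$-jets of the $G\circ\phi_j$. Let $L_{k,l}$ be its restriction to the span of the monomials of degree greater than $k$. The ideals $\ia^{(l)}$ decrease to $\ia$, so Chevalley's lemma \cite[Lemma 7]{Ch43} gives $\ia^{(l)}\subset\ia+(x)^{k+1}$ for large $l$. For such $l$,
\begin{equation}\label{eq:ranks}
H(k)=H(k,l)=\operatorname{rank}L_l-\operatorname{rank}L_{k,l}.
\end{equation}
The entries of both matrices are definable analytic functions on $S$. Their ranks at $t$ equal their ranks over $\KK$ unless $t$ lies in the zero set $Z_k$ of a product of nonzero minors. The number defined like $H(k,l)$ from the $\phi_{j,t}$ is at most $H_t(k)$. Hence
\begin{equation}\label{eq:lower}
H_t(k)\geq H(k)\quad\text{for }t\in S\setminus Z_k,\qquad\dim Z_k<\dim S.
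\end{equation}
Shrinking $S$, we may suppose that all $\phi_{j,t}$ have generic rank $d$.

(1) Suppose that $e(t)\leq m$. By (F4), $B_t$ is reduced and equidimensional of dimension $d$. In generic coordinates it is a finite torsion-free $\C\{x_1,\dots,x_d\}$-module of rank $e(t)$. Each other coordinate then satisfies a monic equation of degree at most $m$, so this module has at most $m^{n-d}$ generators. Thus $H_t(k)\leq m^{n-d}\binom{k+d}d$ for all $k$. Since $\dim B>d$, there is $k$, depending only on $m$, for which $H(k)$ exceeds this bound. By \eqref{eq:lower}, $t\in Z_k$.

(2) The cases $J=0$, $d=0$ and $d=n$ are immediate, so we exclude them. By (F4), $B$ is reduced and equidimensional of dimension $d$. After a $\KK$-linear change of coordinates, $x'=(x_1,\dots,x_d)$ generates a reduction of the maximal ideal of $B$. Then $B$ is finite and torsion-free of rank $e$ over $R=\KK\lb x'\rb$. We may also suppose that $y=x_{d+1}$ generates the algebra $B\otimes_R\Frac R$.

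The trace of this algebra is the sum of the traces of its field factors. By Theorem \ref{thm:rank}, it maps polynomials to E-series. By Newton's identities, the characteristic polynomial $P_i(x',x_i)$ of $x_i$, $i>d$, is an E-series. It belongs to $\ia$. It has order $e$, because $x_i$ is integral over the ideal $(x')B$ and the powers of $(x')R$ are integrally closed.

Let $\Delta=\det(\Tr y^{i+j})_{0\leq i,j<e}$, a nonzero E-series. Let $w$ be a monomial in $x_{d+1},\dots,x_n$ with all exponents less than $e$. Write $w=\sum_{i<e}c_iy^i$ over $\Frac R$, and solve $\Tr(wy^j)=\sum_ic_i\Tr(y^{i+j})$ by Cramer's rule. We obtain
\[
\Delta w-Q_w(x',y)\in\ia,
\]
where $Q_w$ is an E-series and a polynomial of degree less than $e$ in $y$. Let $\ib_t$ be generated by the specializations of all the $P_i$ and $\Delta w-Q_w$.

For almost all $t$ we have $\ib_t\subset\ia_t$ and $\Delta_t\neq0$. So $B_t$ is finite over $\C\{x'\}$, and it is torsion-free by (F4). Since the $P_{i,t}$ have order $e$, the ideal $(x')$ is a reduction of its maximal ideal. Thus $e(t)$ is the rank of $B_t$. By the relations $\Delta_tw=Q_{w,t}$, this rank is the degree of the minimal polynomial of $y$, which is at most $e$.

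Now apply \eqref{eq:lower}, with $k=e-1$, to the maps formed by the first $d+1$ components of the $\phi_j$. Their ideal of formal relations is generated by $P_{d+1}$, which has order $e$. So for almost all $t$, the ideal $\ia_t\cap\C\{x',y\}$ has no element of order less than $e$. The minimal polynomial of $y$ is a monic element of this ideal. Therefore $e(t)=e$, and $1,y,\dots,y^{e-1}$ are linearly independent over $\C\{x'\}$ in $B_t$.

Let $g\in\C\{x\}$. Weierstrass division by the $P_{i,t}$ shows that $\Delta_tg$ is congruent modulo $\ib_t$ to an element of $\C\{x'\}[y]$ of degree less than $e$. If $g\in\ia_t$, this element is zero. Since $B_t$ is torsion-free, we get
\[
\ia_t=\{g:\Delta_tg\in\ib_t\}.
\]
Apply Lemma \ref{lem:flat}(2) to the row formed by $\Delta$, the $P_i$ and the $\Delta w-Q_w$. The first row of $T'$ gives the $G_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:maps}}\label{sec:maps}

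We may work in charts. In the real case, $\Ker\Phi_a^*\otimes\C$ is the ideal of relations of the complexification of $\Phi$ at $a$. So $e_a(\Phi)$ does not change under complexification, and real generators are obtained by taking real and imaginary parts. We may therefore suppose that $\K=\C$.

The function $e_a(\Phi)$ is upper semicontinuous. Indeed, if it is finite at $a$, then $\Ker\Phi_a^*$ defines an analytic germ $Z$ of pure dimension $r$. For $b$ near $a$, the ring $\OO_{\Phi(b)}/\Ker\Phi_b^*$ is a quotient of $\OO_{Z,\Phi(b)}$, and the multiplicity of $Z$ is upper semicontinuous.

Let $D\subset M$ be compact and subanalytic, and let $\pp$ be a generic point of $\C^m=\R^{2m}$ containing $D$. The identity function $t$ is a point of $D$ plus a tuple of infinitesimals. So
\[
\phi(u)=\Phi(t+u)-\Phi(t)
\]
is an E-map of generic rank $r$. Let $e(\pp)$ be the number $e$ of Theorem \ref{thm:dichotomy} for this map. Then
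\begin{equation}\label{eq:generic}
e_t(\Phi)=e(\pp)\quad\text{for almost all }t.
\end{equation}
If $e(\pp)$ is finite, this is part (2) of that theorem. Otherwise $e_t(\Phi)=\infty$ on a dense subset of a cell of $\pp$, hence on the whole cell by semicontinuity. Now ii) follows from \eqref{eq:generic} and Lemma \ref{lem:compact}. So does iii), using the $G_i$ of Theorem \ref{thm:dichotomy} on adapted cells. We also see that $T=\{a\in D:e_a(\Phi)\geq k\}$ is definable.

For i), take $D$ to be a closed polydisc. The matrices in \eqref{eq:ranks} have entries in $\OO(D)$. So $e(\pp)$ depends only on which functions of $\OO(D)$ vanish for almost all $t$. If $T\in\pp$ and $D\setminus T\in\pp'$, then $e(\pp)\neq e(\pp')$. Hence some set $\{g=0\}$ or $\{g\neq0\}$, with $g\in\OO(D)$, belongs to $\pp$ and not to $\pp'$. By Lemma \ref{lem:compact} applied to $D\setminus T$, each $\pp$ containing $T$ contains a finite intersection of such sets that lies in $T$. By the same lemma, $T$ is a finite union of these intersections. Thus $T$ is closed and is a finite union of differences of complex analytic sets. So it is analytic in the interior of $D$. Finally $e_a(\Phi)=1$ wherever $\Phi$ has rank $r$, which gives properness.\qed

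\section{Proofs of Theorems \ref{thm:sets} and \ref{thm:families}}\label{sec:sets}

\subsection{Families of germs at a generic point}
Fix a generic point $\pp$ of $\R^\ell$ and a definable set $X\subset\R^\ell\times\R^n$.

\begin{proposition}\label{prop:Nash}
Suppose that $X_t$ has pure dimension $d$ for almost all $t$. Then $e(X_t,0)$ is either generically infinite, or finite and constant for almost all $t$. In the second case there are finitely many real E-series whose specializations generate $I_0(X_t)$ for almost all $t$.
\end{proposition}
\begin{proof}
It suffices to find E-maps $\phi_j$ of generic rank $d$ such that $\ia_t=I_0(X_t)\otimes\C$ for almost all $t$. We then apply Theorem \ref{thm:dichotomy} and take real and imaginary parts of the $G_i$.

The existence of such maps is unaffected by a definable bijection of a member of $\pp$. So we may suppose that $\dim\pp=\ell$ and that $\pp$ contains a bounded open cell $S$. Intersect $X$ with the product of $S$ and the open unit ball. Shrinking $S$ and $X$, we may suppose by Hardt's theorem that the pair $(S\times\R^n,X)$ is trivial over $S$. Then $X$ has pure dimension $\ell+d$, and $(\overline X)_t=\overline{X_t}$ for $t\in S$.

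Let $(\rho,\Phi):N\to\R^\ell\times\R^n$ uniformize $\overline X$ as in (F3). Almost all $t$ are regular values of $\rho$, by Sard's theorem. The locus where $(\rho,\Phi)$ is not an immersion has dimension less than $\ell+d$, so it meets $N_t=\rho^{-1}(t)$ in dimension less than $d$ for almost all $t$. For such $t$, the set $N_t$ is a compact $d$-manifold, $\Phi(N_t)=\overline{X_t}$, and $\Phi|_{N_t}$ has generic rank $d$ on each component.

Cover $N$ by finitely many closed cubes $Q$ contained in charts. Decompose each set $\{(t,b)\in S\times Q:\rho(b)=t,\ \Phi(b)=0\}$ into cells. Choose a definable section of each cell whose projection belongs to $\pp$. Fibres of cells are connected. So we get finitely many sections $b_j(t)$ that meet every connected component of $N_t\cap\Phi^{-1}(0)$, for almost all $t$.

Each $b_j$ is a point of its cube plus a tuple of infinitesimals. Hence $\rho(b_j+u)-\rho(b_j)$ and $\Phi(b_j+u)$ are real E-maps. By Lemma \ref{lem:ring}(3), we can solve $\rho(b_j+u)=\rho(b_j)$ for $\ell$ of the variables. Substituting in $\Phi(b_j+u)$ gives a real E-map $\phi_j$ in $d$ variables. Its specialization is the germ of $\Phi|_{N_t}$ at $b_j(t)$ in a chart, so it has generic rank $d$.

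By properness, a germ $g$ lies in $I_0(X_t)$ if and only if $g\circ\Phi$ vanishes near $N_t\cap\Phi^{-1}(0)$ in $N_t$. By analytic continuation, it is enough to check this near one point of each connected component. Thus $\ia_t=I_0(X_t)\otimes\C$.
\end{proof}

To pass from equations to inequalities, we check that \L ojasiewicz's construction of separating families \cite[\S2]{BM88} stays within E-series. Given finitely many functions on an open set $W$, a \emph{stratum} is a nonempty subset of $W$ obtained by prescribing the sign ($<0$, $=0$ or $>0$) of each of them.

\begin{lemma}\label{lem:separating}
Let $G_1,\dots,G_s$ be real E-series in $n$ variables. There is a finite set $\mathcal F$ of real E-series with the following property. For almost all $t$, the origin has arbitrarily small definable open neighborhoods $W$ in which each stratum of $\{F_t:F\in\mathcal F\}$
\begin{enumerate}
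\item is a connected definable topological manifold on which each $G_{i,t}$ has constant sign;
\item has as its closure in $W$ the set obtained by relaxing its strict inequalities.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Discard the zero series. After a real linear change of coordinates, each $G_i$ is a unit times a Weierstrass polynomial in $x_n$, both real. Let $\mathcal P$ consist of these polynomials and all their nonzero derivatives in $x_n$. Their leading coefficients are positive integers.

Apply \cite[Theorem 2.3.1]{BoCR98} to polynomials of the same degrees with indeterminate coefficients. It gives finitely many real polynomials in the coefficients of the members of $\mathcal P$, hence E-series in $x_1,\dots,x_{n-1}$, with the following property. Over a set where their specializations have constant signs, the real roots of the $P_t$, $P\in\mathcal P$, are continuous functions $\xi_1<\dots<\xi_l$, and each $P_t$ has constant sign on each graph and on each complementary band. Let $\mathcal F'$ be given by induction for these series, and put $\mathcal F=\mathcal F'\cup\mathcal P$.

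Fix $t$. Take $W=W'\times(-\delta,\delta)$ so small that all series converge near $\overline W$, the units do not vanish, and all roots over $W'$ lie in $(-\delta/2,\delta/2)$. We use Thom's lemma \cite[Proposition 2.5.4]{BoCR98}. On a vertical line, a sign condition on the $P_t$ defines the empty set, a point or an open interval. The relaxed condition defines the closure of the interval in the last case, and at most one point otherwise. So a stratum $A$ is a single graph or truncated band over a stratum $A'$ of $W'$. This proves (1).

Let $b\in\overline{A'}\cap W'$. Every fibre of $A$ meets $[-\delta/2,\delta/2]$, so $\overline A\cap W$ has a point over $b$. This proves (2) over $b$ if the relaxed condition defines at most one point there. Otherwise the original condition defines an open interval over $b$. It then consists of strict inequalities, which persist nearby. So the part of that interval in $W$ lies in $\overline A$, and (2) follows.
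\end{proof}

\begin{proposition}\label{prop:SA}
The function $\mu(X_t,0)$ is either generically infinite, or finite and constant for almost all $t$. In the second case there are finitely many real E-series whose specializations describe the germ $(X_t,0)$, by a single formula, for almost all $t$.
\end{proposition}
\begin{proof}
By (F1), $\mu(X_t,0)$ is a finite sum of multiplicities of definable families of pure dimensional sets. If one term is generically infinite, so is the sum. Otherwise all terms fall under the second case of Proposition \ref{prop:Nash}. We then construct the description by induction on a bound $d$ for the dimension of the fibres, starting with $d=-1$.

By induction, the germs of $X'_t=X_t\setminus X_t^{(d)}$ and $X''_t=\overline{X_t^{(d)}}\setminus X_t^{(d)}$ are described by E-series. Apply Lemma \ref{lem:separating} to these series together with E-series generating $I_0(X_t^{(d)})$. Fix $t$ and a small $W$. In $W$, the sets $X'_t$, $X''_t$ and the zero set $Z$ of the generators are unions of strata. Moreover $X_t^{(d)}\cap W\subset Z$ and $\dim Z\leq d$.

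Let $A\subset Z$ be a stratum of dimension $d$. If it met the closure of another stratum $A_1\subset Z$, it would lie in $\overline{A_1}\setminus A_1$, whose dimension is less than $d$. So $A$ is open in $Z$. Hence $A\cap X_t^{(d)}$ is open in $X_t^{(d)}$, and by invariance of domain it is open in $A$. It is also closed in $A$, since $A$ misses $X''_t$ for dimension reasons. Thus $A$ is contained in $X_t^{(d)}$ or disjoint from it.

Strata of smaller dimension are nowhere dense in $X_t^{(d)}$. So $\overline{X_t^{(d)}}\cap W$ is a union of closures of strata, hence a union of strata. The same is then true of $X_t\cap W$, because $X_t=X'_t\cup(\overline{X_t^{(d)}}\setminus X''_t)$. There are finitely many sets of sign conditions on $\mathcal F$. For each one, the set of $t$ for which it defines $(X_t,0)$ is definable. One of these sets belongs to $\pp$.
\end{proof}

\subsection{End of the proofs}

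\begin{proof}[Proof of Theorem \ref{thm:families}]
We regard $(t,a)$ as the parameter of the family $X_t-a$. Let $\nu$ be $e$ or $\mu$. By (F1) and Propositions \ref{prop:Nash} and \ref{prop:SA}, at each generic point $\nu$ is either generically infinite, or finite and almost everywhere constant. In both cases $\min(\nu,k+1)$ is constant on a member of the generic point. Lemma \ref{lem:compact} gives i).

Let $T$ be a definable set on which $\nu$ is finite. At a generic point containing $T$, the function $\nu$ cannot be generically infinite. So that generic point contains an adapted cell in $T$ on which $\nu$ is constant and the two propositions provide the required families of germs. Finitely many such cells cover $T$. This proves ii) and iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $\pp$ be a generic point of $\R^n$ and $\ell=\dim\pp$. By Lemma \ref{lem:compact}, it suffices to find a cell $\Gamma\in\pp$ that either misses the locus in question or has a neighborhood $U$ as in the statement. Note that such a $U$ lies in the locus.

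After a permutation of coordinates, $\pp$ contains the graph of a definable analytic map $g$ on an open cell $S\subset\R^\ell$. Using the automorphism $(t,x)\mapsto(t,x-g(t))$ of $S\times\R^{n-\ell}$, we may suppose that $g=0$. We view $\pp$ as a generic point of $\R^\ell$. We shall shrink $S$ within $\pp$ and take $\Gamma=S\times\{0\}$.

i) Suppose that $\mu(X_t,0)$ is generically infinite. After shrinking $S$, the germ $(X_t,0)$ is not semianalytic for $t$ in a dense subset of $S$. For these $t$ we have $(t,0)\notin\SA(X)$. Since $\SA(X)$ is open, it misses $\Gamma$. For the same $t$ we have $\dim X_t\geq2$ by (F2). So $\dim\Gamma\leq\dim X-2$, which gives the dimension bound.

Otherwise Proposition \ref{prop:SA} gives, over an adapted cell $S$, definable families $h_i(t,x)$ that describe $(X_t,0)$ by a single formula. By definable choice, the description is valid for $|x|<\rho(t)$, with $\rho>0$ definable. After shrinking $S$, the function $\rho$ is continuous. Take
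\[
U=\{(t,x):t\in S,\ |x|<\rho(t)\}.
\]

ii) By Hardt's theorem we may suppose that $X$ is trivial over $S$. If the fibres are empty, take $h_1=1$. Otherwise they have pure dimension $d-\ell$, and we apply Proposition \ref{prop:Nash}.

Suppose that $e(X_t,0)=\infty$ on a dense subset of $S$. If $(t_0,0)\in\NN(X)$ with $t_0\in S$, then near this point $X$ lies in an analytic set $Z$ of dimension at most $d$. We have $\dim Z_t\leq d-\ell$ for all $t$ in a nonempty open set near $t_0$. Then $e(X_t,0)<\infty$ there, a contradiction. So $\Gamma$ misses $\NN(X)$.

In the remaining case, real E-series $G_i$ give definable families $h_i(t,x)$ that generate $I_0(X_t)$ for $t\in S$. Choose $\rho$ and $U$ as above so that, in the ball $|x|<\rho(t)$, their zero set contains $X_t$ and has dimension at most $d-\ell$. Their zero set in $U$ then contains $X\cap U$ and has dimension at most $d$.

It remains to prove that the $h_i$ generate $I_a(X)$ for $a=(t_0,0)\in\Gamma$. By Lemma \ref{lem:flat}(1) we may suppose that, for every $k$, the linear map
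\[
\big(\R[x]/(x)^k\big)^s\longrightarrow\R[x]/(x)^k,\qquad(c_i)\longmapsto\sum c_i\,h_i(t,\cdot),
\]
has constant rank on $S$. Let $f\in I_a(X)$. For $t$ near $t_0$ we have $f(t,\cdot)\in I_0(X_t)$, so its jet lies in the image of this map. As the rank is constant, the $c_i$ can be chosen analytic in $t$ near $t_0$. Thus $f\in(h_1,\dots,h_s)+(x)^k$ in $\OO_a$ for every $k$. Krull's intersection theorem gives $f\in(h_1,\dots,h_s)$.
\end{proof}

We close the section with two consequences.

\begin{corollary}\label{cor:radius}
Let $X\subset\R^n$ be bounded and subanalytic, and $Z=\R^n\setminus\SA(X)$. There are $c,\nu>0$ and $s\in\N$ such that, for every $a\notin Z$, the set $X$ is described by $s$ analytic functions in the ball of center $a$ and radius $c\min(1,\dist(a,Z))^\nu$.
\end{corollary}
\begin{proof}
Let $U$ range over the open sets of Theorem \ref{thm:sets} i). The function $\max_U\min(1,\dist(a,\R^n\setminus U))$ is continuous and definable, with zero set $Z$. Apply \L ojasiewicz's inequality on a closed ball containing all points within distance $1$ of $X$. Outside this ball the claim is trivial for $c\leq1$.
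\end{proof}

\begin{corollary}\label{cor:slices}
Let $X\subset\R^\ell\times\R^n$ be definable. Then $\SA(X_t)=\SA(X)_t$ for all $t$ outside a countable union of definable sets of dimension less than $\ell$. If all the $X_t$ are semianalytic, then $\R^\ell$ is a finite union of cells $S$ such that $X\cap(S\times\R^n)$ is semianalytic in $S\times\R^n$.
\end{corollary}
\begin{proof}
The inclusion $\SA(X)_t\subset\SA(X_t)$ always holds. The set
\[
T_k=\{(t,a):\mu(X_t,a)\leq k\}\setminus\SA(X)
\]
is definable. Suppose that its projection to $\R^\ell$ has dimension $\ell$. Then $T_k$ has a definable analytic section $a(t)$ over an open set. By Theorem \ref{thm:families} iii), over a smaller open set the germs $(X_t-a(t),0)$ are described by a single formula in analytic functions of $(t,x)$. As above, we may suppose that the radius of validity is continuous in $t$. Then $(t,a(t))\in\SA(X)$, a contradiction. This proves the first assertion.

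If all fibres are semianalytic, $\mu$ is bounded by Theorem \ref{thm:families} ii). So the exceptional parameters lie in one definable set of dimension less than $\ell$. Decompose it into cells, identify each cell with an open cube, and use induction on $\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

\subsection{Smooth germs and curves}
An \emph{elementary substitution} is a map $\beta(v)=\Lambda(v_1,v_1^Nv_2,\dots,v_1^Nv_m)$, where $\Lambda\in\mathrm{GL}_m(\KK)$ and $N\geq1$. Composition with $\beta$ is injective and preserves generic ranks. By Lemma \ref{lem:ring}, $G\circ\beta$ is an E-series if and only if $G$ is. For any series $G\neq0$ we can choose $\beta$ so that $G\circ\beta$ is a power of $v_1$ times a unit.

Part (3) of the next lemma is the analogue of a theorem of Eakin and Harris \cite{EH77}. The computation \eqref{eq:Tougeron} is the one behind Tougeron's implicit function theorem.

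\begin{lemma}\label{lem:smooth}
Let $G$ be a formal series and $\psi$ an E-map with $d$ components.
\begin{enumerate}
\item If $H\neq0$ and $GH$ are E-series, so is $G$.
\item Suppose that $\psi$ has $d$ variables. If $\sigma$ is a formal map such that $\psi\circ\sigma$ is an E-map and $(\det D\psi)\circ\sigma\neq0$, then $\sigma$ is an E-map. In particular, algebraic series in one variable are E-series.
\item If $\psi$ has generic rank $d$ and $G\circ\psi$ is an E-series, so is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), make $H$ a power of $v_1$ times a unit, and use Lemma \ref{lem:ring}.

For the rest we use the following identity. Let $\sigma_0(v)$ be an E-map, and let $A$ be the matrix of the first $d$ columns of $D\psi\circ\sigma_0$. Suppose that $\det A$ is $v_1^a$ times a unit, so that $M=v_1^aA^{-1}$ is a matrix of E-series. With new variables $y=(y_1,\dots,y_d)$, Taylor's formula gives
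\begin{equation}\label{eq:Tougeron}
M\Big(\psi\big(\sigma_0+v_1^{a+1}(y,0)\big)-\psi(\sigma_0)\Big)=v_1^{2a+1}\big(y+v_1Q(v,y)\big).
\end{equation}
The components of $Q$ are E-series by Lemma \ref{lem:ring}.

(2) After an elementary substitution, $(\det D\psi)\circ\sigma$ is $v_1^a$ times a unit, and the coefficient of each power of $v_1$ in $\sigma$ is a polynomial. Let $\sigma_0$ be the truncation of $\sigma$ modulo $v_1^{a+2}$. It is a polynomial map to which \eqref{eq:Tougeron} applies. Write $\sigma=\sigma_0+v_1^{a+1}\eta$, so that $\eta(0)=0$. By \eqref{eq:Tougeron}, $\eta+v_1Q(v,\eta)$ is an E-map. By the implicit function theorem, so is $\eta$.

If $y(\zeta)$ is algebraic, with $y(0)=0$ and irreducible equation $P(\zeta,y)=0$, take $\psi=(\zeta,P)$ and $\sigma=(\zeta,y(\zeta))$.

(3) Choose a line on which $\psi_1$ and some $d\times d$ minor of $D\psi$, say the first, do not vanish identically. By Lemma \ref{lem:ring}(3), the line has a parametrization by an E-map $\sigma_0(v_1)$ such that
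\[
\psi\circ\sigma_0=(v_1^k,g_2(v_1),\dots,g_d(v_1)).
\]
Solve $y+v_1Q(v_1,y)=Mz$ for an E-map $y(v_1,z)$. By \eqref{eq:Tougeron}, the map $\psi\circ\sigma_0+v_1^{2a+1}z$ is the composite of $\psi$ with an E-map. Setting $z_1=0$, we find that
\[
G\big(v_1^k,\ g_2(v_1)+v_1^{2a+1}z_2,\ \dots,\ g_d(v_1)+v_1^{2a+1}z_d\big)
\]
is an E-series. By Lemma \ref{lem:ring} we may in turn replace $v_1^{2a+1}z_i$ by $z_i$, then $z_i$ by $z_i-g_i(v_1)$, then $v_1^k$ by $v_1$.
\end{proof}

The next lemma moves convergence from one point of a curve to another. It plays the role of the temperateness property in \cite{BCR22}.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth irreducible projective curve over $\KK$, let $D$ be an effective divisor, and let $p\neq q$ be points outside $D$. For $\alpha\in\N^d$, let $g_\alpha\in\KK(C)$ have poles bounded by $|\alpha|D$. Suppose that $G=\sum g_\alpha z^\alpha$, expanded in a local parameter $\zeta_0\in\KK(C)$ at $p$, is an E-series in $(\zeta_0,z)$. Then $\sum g_\alpha(q)z^\alpha$ is an E-series.
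\end{lemma}
\begin{proof}
By Riemann--Roch, there is a nonconstant function whose only pole is $p$ and which does not vanish at $q$. Its inverse $\omega$ has $p$ as its only zero, of order $k=\deg\omega$, and $\omega_0=\omega(q)$ is finite. The series $\zeta=\omega^{1/k}$ is algebraic of order one in $\zeta_0$. By Lemma \ref{lem:smooth}(2), $G$ is an E-series in $(\zeta,z)$, and every rational function regular at $p$ is an E-series in $\zeta$.

By the Chinese remainder theorem, there is a regular function $h$ on the affine curve $\{\omega\neq\infty\}$ with the following properties: $h(q)=1$, $h$ vanishes at the other points of $\omega^{-1}(\omega_0)$, and its divisor on this affine curve is at least $D$. The functions $h^{|\alpha|}g_\alpha$ are then regular there. Put
\[
T_\alpha=\Tr_{\KK(C)/\KK(\omega)}\big(h^{|\alpha|+1}g_\alpha\big).
\]
This is a polynomial in $\omega$. Its degree is at most $c(|\alpha|+1)$ for an integer $c\geq1$ independent of $\alpha$, by the bound on the poles over $\omega=\infty$. Moreover $T_\alpha(\omega_0)=m\,g_\alpha(q)$, where $m\geq1$ is the ramification index of $\omega$ at $q$.

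Since $\omega$ is totally ramified at $p$, traces can be computed from expansions at $p$. The series $T(\omega,z)=\sum T_\alpha(\omega)z^\alpha$ therefore satisfies
\[
T(\zeta^k,z)=\sum_{\xi^k=1}h(\xi\zeta)\,G\big(\xi\zeta,h(\xi\zeta)z\big).
\]
So $T$ is an E-series. Now consider the formal power series
\[
T'(s,\omega,z)=\sum_\alpha s^{c(|\alpha|+1)}T_\alpha(\omega/s)z^\alpha.
\]
We have $T'(s,s\omega,z)=s^cT(\omega,s^cz)$, so $T'$ is an E-series by Lemma \ref{lem:ring}(2). Hence so is
\[
T'(s,s\omega_0,z)=m\,s^c\sum_\alpha g_\alpha(q)(s^cz)^\alpha.
\]
A last application of Lemma \ref{lem:ring}(2) finishes the proof.
\end{proof}

\subsection{Resolution of the formal image}
Let $\phi$, $\ia$ and $B$ be as in Theorem \ref{thm:rank}. Thus $B$ is a complete local domain of dimension $d$; let $\mm$ be its maximal ideal. A \emph{model} consists of the blowing-up $Y\to\Spec B$ of an ideal $I$ and an element $\delta\in\mm\setminus\{0\}$ such that:
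\begin{itemize}
\item $Y$ is regular, and $\delta$ vanishes on the zero set of $I$;
\item the zero set of $\delta$ in $Y$ is a simple normal crossing divisor;
\item the closed fibre $E$ is, as a set, a union of components of this divisor.
\end{itemize}
We let $H$ be the union of the other components. The closed points of $E\setminus H$ are called \emph{good}.

Models exist, because resolution of singularities and embedded resolution hold for schemes of finite type over $B$ \cite{Hi64,Te08}. First resolve the blowing-up of $\mm$. The result is the blowing-up of a nonzero ideal $I_1$. Then choose $\delta\in\mm I_1\setminus\{0\}$, and give it simple normal crossings by blowing up centers over $\{\delta=0\}$. A composite of blowings-up with centers over $\{\delta=0\}$ is again such a blowing-up. For the same reason, blowing up a closed point of $E$ turns a model into a model.

The ring $\Gamma(Y,\OO_Y)$ is a domain, finite over the complete local ring $B$, so it is local. By Stein factorization, $E$ is connected. At a closed point $p$ of $E$, the ring $\OO_p=\OO_{Y,p}$ is regular of dimension $d$, with residue field $\KK$.

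\begin{lemma}\label{lem:lift}
Consider finitely many formal maps $\theta$ whose ideal of relations is $\ia$. There is a model with the following property. For each $\theta$ there are an elementary substitution $\beta$ and a good point $p$ such that $(\theta\circ\beta)^*:B\to\KK\lb v\rb$ extends to a local homomorphism $\OO_p\to\KK\lb v\rb$.
\end{lemma}
\begin{proof}
Start from any model. After a linear change of the variables of each $\theta$, the arc $\gamma(v_1)=\theta(v_1,0,\dots,0)$ satisfies $\delta\circ\gamma\neq0$. It lifts to $Y$, with center at a closed point $p\in E$. A local equation of $H$ has finite order along the lift. If $p\in H$, blow up $p$. The new $H$ is the strict transform of the old one. So this order drops, and the corresponding orders for the other arcs do not increase. After finitely many steps all centers are good.

Let $g_0,\dots,g_s$ generate $I$, with $I\OO_p=g_0\OO_p$. Then $g_0\circ\gamma$ has a finite order $a$, and each $g_i\circ\gamma$ has order at least $a$. Take $\beta=(v_1,v_1^Nv_2,\dots,v_1^Nv_m)$ with $N>a$. We have $g_i\circ\theta\circ\beta\equiv g_i\circ\gamma$ modulo $v_1^N$. So $g_0\circ\theta\circ\beta$ is $v_1^a$ times a unit, and it divides each $g_i\circ\theta\circ\beta$. The homomorphism thus extends to $B[g_1/g_0,\dots,g_s/g_0]$. Setting $v_2=\dots=v_m=0$ recovers the lifted arc, so the extension is centered at $p$.
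\end{proof}

Let $L\subset\Frac B$ be the field generated by $\KK$ and $x_1,\dots,x_n$. \emph{Rational coordinates} at $p$ are elements $w_1,\dots,w_d\in L\cap\OO_p$ such that $w-w(p)$ is a regular system of parameters.

\begin{lemma}\label{lem:coordinates}
Any two good points $p,q$ have common rational coordinates.
\end{lemma}
\begin{proof}
Choose generators $g_0,\dots,g_s$ of $I$ such that $g_0$ generates both $I\OO_p$ and $I\OO_q$; a generic linear combination of generators will do. The $x_j$ and the $g_i/g_0$, minus their values at $p$, generate the maximal ideal $\mm_p$. Since $p$ is good, $g_0$ vanishes only on $E$ near $p$. So $\mm^k\OO_p\subset g_0\OO_p$ for large $k$, and likewise at $q$.

Let $\tilde g_i$ be polynomials with $\tilde g_i\equiv g_i$ modulo $\mm^{k+2}$. Then $\tilde g_i/g_0\equiv g_i/g_0$ modulo $\mm_p^2$, for all $i\geq0$. Hence $\tilde g_i/\tilde g_0$ lies in $L\cap\OO_p$ and is congruent to $g_i/g_0$ modulo $\mm_p^2$. The same holds at $q$. Take $d$ generic $\KK$-linear combinations of the $x_j$ and the $\tilde g_i/\tilde g_0$.
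\end{proof}

Given rational coordinates $w$ at a good point $p$, write $x=\psi(w-w(p))$ in $\widehat\OO_p=\KK\lb w-w(p)\rb$. We call $p$ \emph{convergent} if $\psi$ is an E-map. This does not depend on $w$. Indeed, if $\psi$ is an E-map, every element of $L\cap\OO_p$ is an E-series in $w-w(p)$ by Lemma \ref{lem:smooth}(1), and we conclude by the inverse function theorem.

\begin{proposition}\label{prop:propagation}
If one good point of a model is convergent, then all of them are.
\end{proposition}
\begin{proof}
The set $E$ is connected. Since $E\cup H$ has simple normal crossings, two components of $E$ that meet have a good point in common. So it suffices to consider distinct good points $p,q$ on one component, with $p$ convergent, and to prove that $q$ is convergent. This component is an irreducible projective variety, so it contains an irreducible projective curve $C_0$ through $p$ and $q$. Let $\iota:C\to C_0$ be the normalization, and choose points $\tilde p,\tilde q$ over $p,q$. Let $w$ be rational coordinates at both $p$ and $q$.

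We first show that the derivations $\partial/\partial w_i$ at $p$ and at $q$ come from the same rational vector fields. Let $\Omega$ be the quotient of $\Omega_{Y/\KK}$ by the submodule generated by the forms
\[
dg-\sum_j\frac{\partial g}{\partial x_j}\,dx_j,\qquad g\in\KK\lb x\rb.
\]
It is coherent, since $Y$ is of finite type over $B$. By Nakayama's lemma the $dw_i$ generate $\Omega_p$. The formal derivations $\partial/\partial w_i:\OO_p\to\widehat\OO_p$ obey the chain rule, so they factor through $\Omega_p$. Hence the $dw_i$ form a basis of $\Omega_p$, and these derivations are given by the dual basis. The same holds at $q$. So $dw$ is a basis of $\Omega$ on an open set $W$ containing $p$ and $q$. The dual basis gives derivations $\partial_i$ of $\OO_W$, which induce the formal ones at both points.

Fix $j$, and put $g_\alpha=\iota^*(\partial^\alpha x_j/\alpha!)\in\KK(C)$. These functions are regular on $\iota^{-1}(W)$. Let $o$ be one of the finitely many points of $C_0\setminus W$. The $\partial_i$ lie in the stalk of the dual of $\Omega$ at the generic point of $C_0$, which is a localization of its stalk at $o$. So there is $h\in\OO_o$, not identically zero on $C_0$, such that every $h\partial_i$ preserves $\OO_o$. By induction and the formula
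\[
\partial_i\Big(\frac f{h^k}\Big)=\frac{h\cdot h\partial_if-kf\cdot h\partial_ih}{h^{k+2}},
\]
we get $h^{2|\alpha|}\partial^\alpha x_j\in\OO_o$. Thus the poles of $g_\alpha$ are bounded by $|\alpha|D$, for a fixed effective divisor $D$ that avoids $\tilde p$ and $\tilde q$.

Let $\psi$ be the expansion of $x$ at $p$. Let $\chi(\zeta_0)$ be the expansion of $\iota^*w-w(p)$ in a local parameter $\zeta_0\in\KK(C)$ at $\tilde p$. Its components are algebraic, so $\chi$ is an E-map. By Taylor's formula,
\[
\sum_\alpha g_\alpha z^\alpha=\psi_j\big(\chi(\zeta_0)+z\big),
\]
which is an E-series. By Lemma \ref{lem:curve}, so is $\sum g_\alpha(\tilde q)z^\alpha$. This last series is the expansion of $x_j$ at $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
Let $e$ be the degree of $\Frac B$ over $\Frac\KK\lb x'\rb$, and let $P\in\KK\lb x'\rb[y]$ be the minimal polynomial of a primitive element that lies in $B$. Choose an elementary substitution $\beta_0$ in $d$ variables that turns the discriminant of $P$ into a power of $v_1$ times a unit. By the Abhyankar--Jung theorem (see \cite{PR12}), there is $k\geq1$ such that $P(\kappa(v),y)$ has $e$ distinct roots in $\KK\lb v\rb$, where
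\[
\kappa(v)=\beta_0(v_1^k,v_2,\dots,v_d).
\]
So $\kappa^*$ has $e$ extensions to embeddings $\Frac B\to\Frac\KK\lb v\rb$. They map $B$ into the normal ring $\KK\lb v\rb$, and they are local because $\mm$ is the radical of $(x')B$. They are therefore given by formal maps $\theta_1,\dots,\theta_e$, whose ideal of relations is $\ia$ and whose first $d$ components are $\kappa$. Apply Lemma \ref{lem:lift} to $\phi,\theta_1,\dots,\theta_e$.

Let $\beta$ and $p$ correspond to $\phi$. Take rational coordinates $w$ at $p$, and let $\psi$ be the expansion of $x$. Let $\sigma$ be the image of $w-w(p)$ in $\KK\lb v\rb^d$. Then
\[
\phi\circ\beta=\psi\circ\sigma.
\]
The components of $\sigma$ are quotients of polynomials in $\phi\circ\beta$, with nonzero denominators. So $\sigma$ is an E-map by Lemma \ref{lem:smooth}(1). It has generic rank $d$, because $\phi\circ\beta$ does. By Lemma \ref{lem:smooth}(3), $\psi$ is an E-map. Thus $p$ is convergent, and by Proposition \ref{prop:propagation} so are all good points.

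For each $i$, write in the same way $\theta_i\circ\beta=\psi\circ\sigma$, at the good point attached to $\theta_i$. We now know that $\psi$ is an E-map. Its first $d$ components $\psi'$ satisfy $\psi'\circ\sigma=\kappa\circ\beta$. The right side is a polynomial map with nonzero Jacobian determinant, so $(\det D\psi')\circ\sigma\neq0$. By Lemma \ref{lem:smooth}(2), $\sigma$ is an E-map. Hence so are $\theta_i\circ\beta$ and $\theta_i$.

Finally, for a polynomial $g$, the series
\[
\Tr(g)\circ\kappa=\sum_{i=1}^e g\circ\theta_i
\]
is an E-series. By Lemma \ref{lem:ring}, so is $\Tr(g)$.\qed

\end{document}
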